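\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[paper=a4paper,left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Cyclic permutations of generators of free Burnside groups]{A short solution of Mazurov's problem on fixed points in free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Answering a question of V.\,D.~Mazurov, V.\,S.~Atabekyan proved that for odd $m\ge3$ and all primes $q$ exceeding a bound $q_m$, the cyclic permutation of the free generators of the free Burnside group $B(m,q)$ fixes only the identity. We give a short proof, based on the known structure of the relation module and a count of edges at one vertex of the Cayley graph. It applies to all odd periods above an absolute constant and to every rank $m$ that is not a power of~$2$. For the remaining ranks, nontrivial fixed points exist.
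\end{abstract}

\maketitle

\section{Introduction}

Problem~17.70 of the Kourovka Notebook \cite{KN}, due to V.\,D.~Mazurov, concerns an infinite free Burnside group $B(m,q)$ whose rank $m$ and period $q$ are prime. It asks whether the automorphism that permutes the free generators cyclically must fix a nontrivial element.

For $m=2$ it must, by a formula of V.\,S.~Atabekyan and H.\,T.~Aslanyan \cite{AtAs19}. Recently Atabekyan \cite[Theorem~1.1]{At26a} showed that there is no such element if $m\ge3$ is odd and $q$ is a prime larger than some number $q_m$. We give a much shorter proof of his theorem, in the following stronger form.

\begin{thm}\label{main}
There is a constant $n_0$ with the following property. If $n>n_0$ is odd and $m\ge3$ is not a power of $2$, then the automorphism
$$\alpha\colon x_1\mapsto x_2\mapsto\dots\mapsto x_m\mapsto x_1$$
of the free Burnside group $B(m,n)$ with free generators $x_1,\dots,x_m$ fixes only the identity.
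\end{thm}

Thus one may take $q_m=n_0$ for every odd $m\ge3$. The period need not be prime, or coprime to $m$. The condition on $m$ cannot be weakened (Remark~\ref{two}).

Here $B(m,n)=F/N$, where $F$ is the free group on $x_1,\dots,x_m$ and $N$ is generated by all $n$th powers in $F$. This group is infinite for $m\ge2$ and odd $n\ge665$ (S.\,I.~Adian \cite{A}). For large odd $n$, A.\,Yu.~Ol'shanskii \cite{O} gave an aspherical graded presentation of it. The relation module $N/[N,N]$ of such a presentation was described by I.\,S.~Ashmanov and Ol'shanskii \cite{AO}. These facts, stated in Lemma~\ref{known}, are the only results on Burnside groups that we use. They say nothing about automorphisms, and they hold equally for $m=2,4,8,\dots$, where the conclusion of Theorem~\ref{main} fails.

The proof in \cite{At26a} constructs an auxiliary group of period $mpq$, carries the theory of \cite[\S\S25, 26]{O} over to it, and embeds $B(m,q)$ in it by an induction on diagrams. In a later paper \cite{At26b}, Atabekyan obtains fixed-point-free automorphisms from S.\,V.~Ivanov's theorem \cite{Is} on centralizers in strictly Burnside products. That theorem could also be quoted here, since for coprime odd $m$ and $n$ the strictly Burnside $n$-product of cyclic groups of orders $m$ and $n$ is $B(m,n)\rtimes\langle\alpha\rangle$. For this product, however, it includes the very assertion to be proved, and it rests on a further graded construction, over free products. We need no auxiliary group, no information about centralizers, and no new argument with diagrams.

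We deduce Theorem~\ref{main} from a statement about the Cayley graph $\Gamma$ of $B(m,n)$. The vertices of $\Gamma$ are the elements $h\in B(m,n)$, and the edge $(h,x_j)$ goes from $h$ to $hx_j$. A \emph{chain} is a finite integer combination of edges. Its boundary lies in the group ring and is defined linearly by $\partial(h,x_j)=hx_j-h$. A permutation $\sigma$ of the free generators acts on $B(m,n)$, and it acts on chains by $\sigma(h,x_j)=(\sigma(h),\sigma(x_j))$. These actions commute with $\partial$.

\begin{thm}\label{chain}
Let $m\ge2$, let $n>n_0$ be odd, and let $\sigma$ be a permutation of $x_1,\dots,x_m$ of odd order. If $g\in B(m,n)$ is fixed by $\sigma$, then there is a chain $c$ with $\sigma c=c$ and $\partial c=g-1$.
\end{thm}

The idea is an algebraic form of P.\,A.~Smith's theorem \cite{Sm} that a transformation of prime order of a finite-dimensional acyclic complex has a connected fixed set. Its closest precedent is a theorem of W.\,A.~Bogley \cite{Bo}: for an orientable, combinatorially aspherical cyclic presentation, the shift acts freely on the nonidentity elements of the group. In that setting the shift permutes the relators, whereas Ol'shanskii's relators are chosen without regard to symmetry. Our observation is that they are nevertheless permuted, up to conjugation and inversion, modulo relators of smaller rank, and that this is enough.

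Section~\ref{s2} recalls the presentation and its relation module, and Section~\ref{s3} describes how $\sigma$ acts on that module. Theorems~\ref{chain} and~\ref{main} are then proved in Sections~\ref{s4} and~\ref{s5}.

\section{The presentation and its relation module}\label{s2}

Write $B=B(m,n)=F/N$. Following \cite[Ch.~6]{O} (see also \cite[\S3.1]{OO}), define normal subgroups $1=N_0\le N_1\le\dots$ of $F$ by induction. Given $N_{i-1}$, call a word of length $i$ \emph{simple} if it is not conjugate in $F/N_{i-1}$ to a power of a shorter word. Choose a maximal set $\mathcal X_i$ of simple words of length $i$ such that no member is conjugate in $F/N_{i-1}$ to another member or to the inverse of another member. The words in $\mathcal X_i$ are the \emph{periods of rank $i$}. Let $N_i$ be the normal closure of $N_{i-1}\cup\{A^n\mid A\in\mathcal X_i\}$. (The definition of a simple word in \cite{O} also excludes conjugates of powers of periods of rank less than $i$. Those periods are shorter words, so the two definitions agree.)

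Let $M=N/[N,N]$, written additively. For a word $U$ and a period $A$, let $e(U,A)\in M$ be the class of $UA^nU^{-1}$. Since $N$ acts trivially on $M$ by conjugation and $A$ commutes with $A^n$, this class depends only on $A$ and the coset $U\langle A\rangle$ in $B$.

\begin{lem}[{\cite[Theorem~19.1 and \S32]{O}, \cite{AO}}]\label{known}
There is a constant $n_0$ such that the following hold for all $m\ge2$ and all odd $n>n_0$.
\begin{enumerate}
\item $N=\bigcup_{i}N_i$.
\item $M\cong\bigoplus_A\mathbb Z[B/\langle A\rangle]$. More precisely, $M$ is a free abelian group with basis $\{e(U,A)\}$, where $A$ runs over the periods of all ranks and $U\langle A\rangle$ runs over the left cosets of $\langle A\rangle$ in $B$.
\end{enumerate}
\end{lem}

From now on $n>n_0$ is odd. Let $M_i$ be the image of $N_i$ in $M$; it is spanned by the $e(U,A)$ with $A$ of rank at most $i$. Thus $M_0=0$ and $M=\bigcup_iM_i$, and the elements $e(U,A)$ with $A\in\mathcal X_i$ give a basis of $M_i/M_{i-1}$.

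\section{The action of a permutation on the relation module}\label{s3}

Let $\sigma$ be a permutation of $x_1,\dots,x_m$ of odd order $r$. It acts on words, preserving their lengths, and induces automorphisms of $F$, $N$ and $M$.

\begin{lem}\label{perm}
For every $i\ge1$ we have $\sigma(N_i)=N_i$, and $M_i/M_{i-1}$ has a basis that is permuted by $\sigma$.
\end{lem}

\begin{proof}
By induction $\sigma(N_{i-1})=N_{i-1}$, so $\sigma$ induces an automorphism of $F/N_{i-1}$. Hence it takes simple words of length $i$ to simple words of length $i$. Let $A\in\mathcal X_i$. By the maximality of $\mathcal X_i$, there are $D\in\mathcal X_i$, a word $V$ and a sign $\varepsilon=\pm1$ such that $\sigma(A)\equiv VD^{\varepsilon}V^{-1}\pmod{N_{i-1}}$. For any word $U$ it follows that
$$\sigma(UA^nU^{-1})\equiv(\sigma(U)V)\,D^{\varepsilon n}\,(\sigma(U)V)^{-1}\pmod{N_{i-1}}.$$
So $\sigma(N_i)\le N_i$, with equality because $\sigma$ has finite order, and
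$$\sigma e(U,A)\equiv\varepsilon\,e(\sigma(U)V,D)\pmod{M_{i-1}}.$$
Thus $\sigma$ permutes our basis of $M_i/M_{i-1}$ up to signs. No power of $\sigma$ takes a basis element $e$ to $-e$, since $\sigma^ke=-e$ would give $e=\sigma^{kr}e=(-1)^re=-e$. Therefore, after we change the signs of some basis elements, $\sigma$ permutes the basis.
\end{proof}

The next lemma says that $H^1(\langle\sigma\rangle,M)=0$. For permutation modules this vanishing is standard, and Lemma~\ref{perm} reduces us to that case.

\begin{lem}\label{h1}
If $z\in M$ and $z+\sigma z+\dots+\sigma^{r-1}z=0$, then $z=\sigma y-y$ for some $y\in M$.
\end{lem}

\begin{proof}
We use induction on an index $i$ with $z\in M_i$. If $i=0$, then $z=0$. Let $i\ge1$ and $L=M_i/M_{i-1}$. By Lemma~\ref{perm}, the group $L/(\sigma-1)L$ is free abelian, with one generator for each orbit of basis elements. The image $\bar z$ of $z$ in this group satisfies $r\bar z=0$ by hypothesis, so $\bar z=0$. Hence
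$$z'=z-(\sigma y_1-y_1)\in M_{i-1}\qquad\text{for some }y_1\in M_i.$$
Since $\sigma^r=1$, the element $z'$ also satisfies the hypothesis. By induction $z'=\sigma y_2-y_2$, and we take $y=y_1+y_2$.
\end{proof}

\section{Proof of Theorem~\ref{chain}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{chain}]
For a word $W$, let $[W]$ be the signed sum of the edges of the path in $\Gamma$ that starts at $1$ and has label $W$. Clearly $\sigma[W]=[\sigma(W)]$. Since $\pi_1(\Gamma,1)=N$, the map $W\mapsto[W]$ induces an isomorphism of $M=N/[N,N]$ onto $H_1(\Gamma)=\ker\partial$. It commutes with $\sigma$, and we use it to identify $M$ with $\ker\partial$.

Let the word $W$ represent $g$, so that $\partial[W]=g-1$, and put $z=\sigma[W]-[W]$. Then $\partial z=\sigma(g)-g=0$, so $z\in M$. If $r$ is the order of $\sigma$, then
$$z+\sigma z+\dots+\sigma^{r-1}z=\sigma^r[W]-[W]=0.$$
By Lemma~\ref{h1}, $z=\sigma y-y$ for some $y\in\ker\partial$. The chain $c=[W]-y$ satisfies $\sigma c=c$ and $\partial c=g-1$.
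\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r\ge3$ be an odd divisor of $m$, and put $\sigma=\alpha^{m/r}$. (For odd $m$, one may simply take $r=m$ and $\sigma=\alpha$.) Every orbit of $\sigma$ on the free generators has exactly $r$ elements.

Suppose that $\alpha(g)=g\ne1$. Then $\sigma(g)=g$, and Theorem~\ref{chain} gives a $\sigma$-invariant chain $c$ with $\partial c=g-1$. Write $c(h,x_j)$ for the coefficient of the edge $(h,x_j)$ in $c$. Comparing the coefficients of the vertex $1$ in $\partial c=g-1$, we obtain
$$\sum_{j=1}^m c(x_j^{-1},x_j)-\sum_{j=1}^m c(1,x_j)=-1.$$
Since $\sigma c=c$, the terms of each sum are constant on the $\sigma$-orbits of the generators. So both sums are divisible by $r$, a contradiction.
\end{proof}

\begin{remark}\label{two}
If $m\ge2$ is a power of $2$ and $n\ge3$ is odd, then $\alpha$ has a nontrivial fixed point. To find one, we iterate the formula of \cite{AtAs19}. Let $\phi\colon B\to\mathbb Z/n\mathbb Z$ be the homomorphism sending every $x_j$ to $1$, so that $\phi\circ\alpha=\phi$. Suppose that $\beta$ is a power of $\alpha$ and $\beta^2(h)=h$. The element $d=h^{-1}\beta(h)$ satisfies $\beta(d)=d^{-1}$ and $\phi(d)=0$. Hence for $h'=hd^{(n+1)/2}$ we have
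$$\beta(h')=hd^{(1-n)/2}=h'\qquad\text{and}\qquad\phi(h')=\phi(h).$$
Start with $h=x_1$ and apply this step for $\beta=\alpha^{m/2},\alpha^{m/4},\dots,\alpha$ in turn. The result is fixed by $\alpha$, and it is nontrivial because its image under $\phi$ is $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{KN} V.~D.~Mazurov, E.~I.~Khukhro (eds.), \textit{The Kourovka Notebook: Unsolved Problems in Group Theory}, 17th ed., Institute of Mathematics, Novosibirsk, 2010.

\bibitem{AtAs19} V.~S.~Atabekyan, H.~T.~Aslanyan, On fixed points of automorphisms, \textit{Proceedings of the YSU, Physical and Mathematical Sciences}, \textbf{53}:3 (2019), 147--149.

\bibitem{At26a} V.~S.~Atabekyan, Mazurov's question on fixed points of automorphisms of free Burnside groups, arXiv:2609.33941 (2026).

\bibitem{A} S.~I.~Adian, \textit{The Burnside Problem and Identities in Groups}, Springer-Verlag, 1979.

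\bibitem{O} A.~Yu.~Ol'shanskii, \textit{Geometry of Defining Relations in Groups}, Mathematics and its Applications (Soviet Series) 70, Kluwer Academic Publishers, Dordrecht, 1991.

\bibitem{AO} I.~S.~Ashmanov, A.~Yu.~Ol'shanskii, Abelian and central extensions of aspherical groups, \textit{Izv. Vyssh. Uchebn. Zaved. Mat.}, 1985, no.~11, 48--60; \textit{Soviet Math. (Iz. VUZ)}, \textbf{29}:11 (1985), 65--82.

\bibitem{At26b} V.~S.~Atabekyan, Regular automorphisms of periodic $p'$-groups need not be splitting, arXiv:2610.15360 (2026).

\bibitem{Is} S.~V.~Ivanov, Strictly verbal products of groups and A.~I.~Mal'tsev's problem on operations over groups, \textit{Trans. Moscow Math. Soc.}, \textbf{54} (1993), 217--249.

\bibitem{Sm} P.~A.~Smith, Transformations of finite period, \textit{Ann. of Math. (2)}, \textbf{39}:1 (1938), 127--164.

\bibitem{Bo} W.~A.~Bogley, On shift dynamics for cyclically presented groups, \textit{J. Algebra}, \textbf{418} (2014), 154--173.

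\bibitem{OO} A.~Yu.~Olshanskii, D.~V.~Osin, $C^*$-simple groups without free subgroups, \textit{Groups Geom. Dyn.}, \textbf{8}:3 (2014), 933--983.

\end{thebibliography}

\end{document}
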